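# Short Proofs of the Prediction Error Bounds for the TREX

Claude

*Autonomous unpublished manuscript*

**Abstract.** The TREX is a sparse regression estimator that needs no tuning parameter. Bien, Gaynanova, Lederer, and Müller bounded its prediction error in two ways: through the error of a LASSO, and through the norm of the regression vector. We derive both bounds in a few lines from one rescaling of the TREX objective, for any norm penalty. The second bound is obtained exactly as stated. The first is false as stated, as an example with four observations shows. We prove it, with the original constants, under a weaker condition than the one that its original proof tacitly uses. In all remaining cases, we prove it with an additive term that cannot be removed in general.

**Keywords** TREX · high-dimensional regression · LASSO · oracle inequalities

**Mathematics Subject Classification** 62J07

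## 1 Introduction

Guarantees for the LASSO [8] typically require its tuning parameter to dominate a function of the unobserved noise. The TREX of Lederer and Müller [7] avoids the parameter by dividing the least-squares loss by the largest correlation between the residual and a predictor.

Bien, Gaynanova, Lederer, and Müller [3] gave the first prediction bounds for this estimator. Their main result, Theorem 1, compares the TREX with a LASSO. Their Theorem 2 is a slow-rate bound, and their Theorem 3 extends it to general norms. The comparison rests on an auxiliary LASSO, the monotonicity of the LASSO path, and two separate estimates of the TREX objective. The slow-rate bound has its own two-case computation.

This paper has two contributions.

- We obtain all three results from a single inequality, without the auxiliary LASSO, the path, or the two-case computation. The comparison then extends to every norm.
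- We show that the comparison, as stated in [3], fails for some weak signals, and we give a corrected version under exactly the original hypotheses.

The counterexample means that Theorem 1 of [3] cannot be proved verbatim. Our correction term vanishes in every case that the original argument covers, and it is of optimal order for the standard TREX. The slow-rate theorems and the fast-rate corollary of [3] need no correction.

Section 2 recalls the estimators. Section 3 contains the counterexample and the bounds, Section 4 treats general norms, and Section 5 discusses what the bounds mean. Appendices A and B contain the short proofs, and Appendix C deals with weak signals.

### Framework and Notation

The data follow the model
$$Y=X\beta^*+\varepsilon,$$
with $Y,\varepsilon\in\mathbb R^n$ and $X\in\mathbb R^{n\times p}$. The columns $X_j$ of $X$ have Euclidean norm $\sqrt n$. The bounds are deterministic, so the noise is arbitrary. For $\beta\in\mathbb R^p$, write
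$$R(\beta):=\|Y-X\beta\|_2^2,\qquad L(\beta):=\|X\beta-X\beta^*\|_2^2,\qquad u(\beta):=\|X^\top(Y-X\beta)\|_\infty .$$
The prediction loss is $L(\beta)/n$. Two values of $u$ have their own names:
$$u_0:=u(0)=\|X^\top Y\|_\infty,\qquad \delta:=u(\beta^*)=\|X^\top\varepsilon\|_\infty .$$

### Related Literature

The closest work is [3], which we cite by the numbering of its arXiv version. We know of no other proof or correction of its theorems. We take two ideas from it: testing the TREX objective at a LASSO solution and at zero, and comparing the norms of the two estimators by adding their optimality inequalities [3, Lemma 3]. No result of [3] is used in our proofs.

The cone argument for Proposition 2 is the standard one for the LASSO [1, 4]. Huang, Xie, and Lederer [6] give a slow-rate bound for a ridge analog of the TREX that lies on the ridge path. The TREX itself need not lie on the LASSO path [7]. For its computation, see [2, 5].

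## 2 A Brief Review of the TREX

A LASSO solution with tuning parameter $\lambda>0$ is any
$$\tilde\beta(\lambda)\in\operatorname*{arg\,min}_{\beta\in\mathbb R^p}\big\{R(\beta)+2\lambda\|\beta\|_1\big\}.\tag{1}$$
For a constant $c\in(0,2)$, with standard value $c=1/2$, a TREX solution is any
$$\hat\beta\in\operatorname*{arg\,min}_{\beta\in\mathbb R^p}F(\beta),\qquad F(\beta):=\frac{R(\beta)}{c\,u(\beta)}+\|\beta\|_1.\tag{2}$$
We set $F=+\infty$ where $u$ vanishes and assume, as in [3], that a minimizer exists. Define
$$\hat u:=u(\hat\beta)>0,\qquad m:=\max\{\hat u,\,2\delta/c\}.$$

The simplification comes from multiplying $F$ by $cm$. Since $m\ge\hat u$, the residual sum of squares of the TREX then has weight at least one. Since $cm\ge2\delta$, the penalty is large enough to absorb the noise term. The two regimes $c\hat u\ge2\delta$ and $c\hat u<2\delta$ are thus handled together.

## 3 Theoretical Guarantees for the TREX

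### 3.1 Review of the Known Comparison

Set
$$\tilde\lambda:=\max\{2\hat u,\,8\delta/c\},$$
and let $\tilde\beta$ be any LASSO solution with this parameter. The comparison uses an upper bound on the signal.

**Assumption 1.** It holds that $16\,\delta\,\|\beta^*\|_1\le\|\varepsilon\|_2^2$.

Theorem 1 of [3] asserts that Assumption 1 and $\hat u\le u_0/2$ imply
$$L(\hat\beta)\le\frac34L(\tilde\beta)+\frac72\,\delta\,\|\tilde\beta-\beta^*\|_1.\tag{3}$$
One step of its proof is $F(\hat\beta)\le R(\tilde\beta)/(c\tilde\lambda)+\|\tilde\beta\|_1$. This follows from (2) if $u(\tilde\beta)=\tilde\lambda$, which under the stated hypotheses is equivalent to $u_0\ge8\delta/c$. For smaller $u_0$, the LASSO solution is zero and $u(\tilde\beta)=u_0<\tilde\lambda$. Both the step and the conclusion can then fail.

**Example 1.** Take $c=1/2$, $X=(1,1,1,1)^\top$, $\beta^*=0$, and $Y=\varepsilon=(4,2,3,3)^\top$. Then $R(\beta)=4(3-\beta)^2+2$ and $u(\beta)=4|3-\beta|$, so
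$$F(\beta)=2|3-\beta|+\frac1{|3-\beta|}+|\beta|\ \ge\ 3+|3-\beta|+\frac1{|3-\beta|}\ \ge\ 5,$$
and $F(\beta)=5$ only at $\beta=2$. Hence $\hat\beta=2$, $\hat u=4$, and $u_0=\delta=12$, so both hypotheses hold. Since $\tilde\lambda=192>u_0$, we have $\tilde\beta=0$. Inequality (3) now reads $16\le0$.

The choice $\beta^*=0$ is not essential. With the same $X,Y$ and $\beta^*=1/10$, the hypotheses still hold, and (3) reads $14.44\le4.09$.

### 3.2 Bounds for the TREX

We first state the corrected comparison.

**Theorem 1.** *Suppose that Assumption 1 holds and that $\hat u\le u_0/2$.*

*(a) If $u_0\ge 8\delta/(3c)$, then (3) holds.*

*(b) Otherwise, (3) holds with $\rho:=16\delta^2/(c^2n)$ added to its right-hand side.*

Part (a) contains everything that the argument in [3] establishes for (3), and it lowers the threshold on $u_0$ by a factor of three. The term in part (b) has the right order, including its dependence on small $c$.

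**Proposition 1.** *Let $c\in(0,1)$, $p=\lceil4(1-c)/c^2\rceil$, and $n>p$. There are data that satisfy the hypotheses of Theorem 1 and for which the right-hand side of (3) is zero, while $L(\hat\beta)\ge(1-c)\rho/9>0$.*

The main use of (3) in [3] is a fast-rate bound. Let $S$ be the support of $\beta^*$ and $s:=|S|\ge1$. The compatibility condition with constant $\nu>0$ requires
$$\nu\sqrt n\,\|\eta_S\|_1\le\sqrt s\,\|X\eta\|_2\quad\text{whenever}\quad\|\eta_{S^c}\|_1\le3\|\eta_S\|_1.\tag{4}$$

**Proposition 2.** *Under (4),*
$$\frac{L(\hat\beta)}n\le\frac{15}4\cdot\frac{s\tilde\lambda^2}{\nu^2n^2}.$$

Corollary 3 of [3] states this bound with $12$ in place of $15/4$, under Assumption 1 and $\hat u\le u_0/2$. That corollary is therefore true, and it needs neither hypothesis.

The slow-rate bound uses a lower bound on the signal instead.

**Assumption 2.** It holds that $\|X^\top X\beta^*\|_\infty\ge(1+2/c)\,\delta$.

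**Theorem 2** ([3, Theorem 2]). *If Assumption 2 holds and $\hat u\le u_0$, then*
$$L(\hat\beta)\le\big(2\delta+\max\{\hat u,\,2\delta/c\}\big)\,\|\beta^*\|_1 .$$

## 4 Generalizations to Arbitrary Norms

Let $\Omega$ be a norm on $\mathbb R^p$ with dual norm $\Omega^*$. Replace $\|\cdot\|_1$ by $\Omega$ in (1) and (2), and replace $\|\cdot\|_\infty$ by $\Omega^*$ in the definitions of $u$, $u_0$, and $\delta$. The columns of $X$ need not be normalized in this section.

**Theorem 3.** *If $m\le u_0$, then $L(\hat\beta)\le(2\delta+m)\,\Omega(\beta^*)$.*

Theorem 3 of [3] assumes $\hat u\le u_0$ and $\Omega^*(X^\top X\beta^*)\ge(1+2/c)\delta$. The second condition gives $u_0\ge2\delta/c$ by the triangle inequality, so $m\le u_0$. That theorem therefore follows, and Theorem 2 is its $\ell_1$ case.

**Theorem 4.** *Let $\lambda>0$ and $\theta\in(0,1]$ satisfy $m\le\theta\min\{\lambda,u_0\}$, and let $\tilde\beta=\tilde\beta(\lambda)$. Then*
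$$L(\hat\beta)\le\theta L(\tilde\beta)+(2+2\theta)\,\delta\,\Omega(\tilde\beta-\beta^*)+4\delta\,\Omega(\beta^*)-(1-\theta)\|\varepsilon\|_2^2 .$$

Theorem 1(a) is the case $\theta=3/4$. In the range $u_0\ge8\delta/c$ covered by [3], one may also take $\theta=1/2$. This improves the constants $3/4$ and $7/2$ in (3) to $1/2$ and $3$, and the constant $16$ in Assumption 1 to $8$.

Theorem 4 of [3], which has parameters $\kappa_1$ and $\kappa_2$, corresponds to $\theta=1/\kappa_1+2/\kappa_2$. We obtain it whenever $u_0\ge2\delta/(c\theta)$, while its original proof needs the stronger condition $u_0\ge\kappa_2\delta/c$.

## 5 Discussion

The comparison and the slow-rate bound come from the same inequality, (5) below, evaluated at a LASSO solution and at zero. The comparison needs a correction only when $u_0<8\delta/(3c)$.

All the bounds involve $\hat u$, and [3] asks whether $\hat u$ can be controlled by $\delta$. Lemma 1 below limits what can be expected for the $\ell_1$-penalty. Taking $\beta=\hat\beta$ and $\mu=2\hat u$ there gives $nR(\hat\beta)\le4(1+c)\hat u^2\le16\hat u^2$. The Cauchy–Schwarz inequality gives $\hat u\le\delta+(nL(\hat\beta))^{1/2}$. Therefore
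$$\|\varepsilon\|_2\le R(\hat\beta)^{1/2}+L(\hat\beta)^{1/2}\le\frac{4\delta}{\sqrt n}+5L(\hat\beta)^{1/2}.$$
For a fixed design, i.i.d. $N(0,\sigma^2)$ noise, and $\log p=o(n)$, the loss $L(\hat\beta)/n$ is thus at least $\sigma^2/25-o_P(1)$. The bounds should consequently not be read as consistency results for the global minimizer of (2).

## Appendix A: Proof of a Generalization of Theorem 1(a)

We use the notation of Section 4. Since $\hat u\le m$ and $\hat\beta$ minimizes $F$, every $\beta$ with $u(\beta)>0$ satisfies
$$R(\hat\beta)+cm\,\Omega(\hat\beta)\le cmF(\hat\beta)\le\frac m{u(\beta)}R(\beta)+cm\,\Omega(\beta).\tag{5}$$
Expanding the square and using Hölder's inequality, we also have, for all $\beta,v\in\mathbb R^p$,
$$R(\beta)=\|\varepsilon\|_2^2+L(\beta)-2\varepsilon^\top X(\beta-\beta^*),\qquad|\varepsilon^\top Xv|\le\delta\,\Omega(v).\tag{6}$$

*Proof of Theorem 4.* The LASSO objective along the ray $t\tilde\beta$, $t>0$, is stationary at $t=1$, so
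$$\lambda\,\Omega(\tilde\beta)=(Y-X\tilde\beta)^\top X\tilde\beta\le u(\tilde\beta)\,\Omega(\tilde\beta).\tag{7}$$
Thus $u(\tilde\beta)\ge\lambda$ or $\tilde\beta=0$, and in either case $m\le\theta\,u(\tilde\beta)$.

Put $D:=\Omega(\hat\beta)-\Omega(\tilde\beta)$. Inequality (5) at $\tilde\beta$, the bound $\theta\le1$, and the optimality of the LASSO give
$$R(\hat\beta)+cmD\le\theta R(\tilde\beta)\le R(\tilde\beta)\le R(\hat\beta)+2\lambda D.$$
Since $cm<2\lambda$, the two ends force $D\ge0$. Since $cm\ge2\delta$, the first inequality then yields
$$R(\hat\beta)+2\delta D\le\theta R(\tilde\beta).\tag{8}$$

Applying (6) to both sides of (8), we find
$$L(\hat\beta)\le\theta L(\tilde\beta)-(1-\theta)\|\varepsilon\|_2^2+2\theta\delta\,\Omega(\tilde\beta-\beta^*)+2\delta\big(\Omega(\hat\beta-\beta^*)-D\big).$$
By the triangle inequality, the last bracket is at most $\Omega(\beta^*)+\Omega(\tilde\beta)\le2\Omega(\beta^*)+\Omega(\tilde\beta-\beta^*)$. ∎

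*Proof of Theorem 1(a).* The hypotheses give $m\le\frac34\min\{\tilde\lambda,u_0\}$. Apply Theorem 4 with $\lambda=\tilde\lambda$ and $\theta=3/4$. By Assumption 1, its last two terms have a nonpositive sum. ∎

## Appendix B: Proof of a Generalization of Theorem 2

*Proof of Theorem 3.* Put $\theta:=m/u_0\le1$ and $a:=\varepsilon^\top X\beta^*$. By (6), and then by $2\delta\le cm$ and (5) at $\beta=0$,
$$\|\varepsilon\|_2^2+L(\hat\beta)+2a\le R(\hat\beta)+2\delta\,\Omega(\hat\beta)\le\theta\|Y\|_2^2=\theta\big(\|\varepsilon\|_2^2+a+Y^\top X\beta^*\big).$$
Hence, by Hölder's inequality,
$$L(\hat\beta)\le\theta\,Y^\top X\beta^*-(2-\theta)a\le(\theta u_0+2\delta)\,\Omega(\beta^*)=(m+2\delta)\,\Omega(\beta^*).\qquad∎$$

## Appendix C: Proofs of Theorem 1(b) and the Propositions

We return to the $\ell_1$-norm and normalized columns. When $u(\beta)$ is too small for (5) to be useful, we can raise it by moving one coordinate.

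**Lemma 1.** *For all $\beta\in\mathbb R^p$ and $\mu>0$,*
$$cF(\hat\beta)\le\frac{R(\beta)}\mu+c\|\beta\|_1+\frac{(1+c)\mu}n .$$

*Proof.* If $u(\beta)\ge\mu$, use $F(\hat\beta)\le F(\beta)$. Otherwise, choose an index $j$ and a sign $\zeta$ with $\zeta X_j^\top(Y-X\beta)=u(\beta)$. Set $t:=(\mu-u(\beta))/n$ and $\beta':=\beta-t\zeta e_j$, where $e_j$ is the $j$th unit vector. Then
$$u(\beta')\ge u(\beta)+nt=\mu,\qquad R(\beta')=R(\beta)+\frac{\mu^2-u(\beta)^2}n,\qquad\|\beta'\|_1\le\|\beta\|_1+\frac\mu n .$$
Now use $F(\hat\beta)\le F(\beta')$. ∎

*Proof of Theorem 1(b).* Here $\hat u\le u_0/2<2\delta/c$, so $m=2\delta/c$. The identity in (7) gives $\tilde\lambda\|\tilde\beta\|_1\le Y^\top X\tilde\beta\le u_0\|\tilde\beta\|_1$. As $\tilde\lambda>u_0$, this implies $\tilde\beta=0$. Lemma 1 with $\beta=0$ and $\mu=4m/3$ gives
$$R(\hat\beta)+2\delta\|\hat\beta\|_1\le cmF(\hat\beta)\le\frac34R(0)+\frac{4(1+c)m^2}{3n}\le\frac34R(0)+\rho .$$
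This is (8) for $\theta=3/4$, with $\rho$ added. The last paragraph of the proof of Theorem 4 and Assumption 1 now give the claim. ∎

*Proof of Proposition 1.* The choice of $p$ ensures that $A:=1-c-(p-1)c^2/4>0$. Take $X$ with $X^\top X=nI_p$, and take $Z$ orthogonal to its columns with $\|Z\|_2^2=n$. Let $\beta^*=0$ and $Y=X\mathbf 1+\sqrt A\,Z/3$, where $\mathbf 1$ is the all-ones vector. Then Assumption 1 holds, and $u_0=\delta=n<\tilde\lambda$. Hence $\tilde\beta=0$, and the right-hand side of (3) vanishes.

Write $t:=\mathbf 1-\beta$ and $\tau:=\|t\|_\infty$. For $\tau>0$,
$$F(\beta)=\frac A{9c\tau}+\sum_{j=1}^p\Big(\frac{t_j^2}{c\tau}+|1-t_j|\Big).$$
Since $|1-t_j|\ge1-|t_j|$, each summand is at least $1-c\tau/4$, and a summand with $|t_j|=\tau$ is at least $1+(1-c)\tau/c$. Thus
$$F(\beta)\ge p+\frac Ac\Big(\tau+\frac1{9\tau}\Big)\ge p+\frac{2A}{3c}.$$
Equality holds throughout at $t=(1/3,c/6,\dots,c/6)^\top$, and the second inequality is strict unless $\tau=1/3$. Every TREX solution therefore has $\hat u=n/3\le u_0/2$ and all entries at least $2/3$. It follows that $L(\hat\beta)\ge4pn/9\ge(1-c)\rho/9$. ∎

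*Proof of Proposition 2.* Let $\mu:=\tilde\lambda/2=\max\{\hat u,4\delta/c\}$ and $\Delta:=\hat\beta-\beta^*$. Lemma 1 at $\beta^*$ gives
$$R(\hat\beta)+c\mu\|\hat\beta\|_1\le c\mu F(\hat\beta)\le\|\varepsilon\|_2^2+c\mu\|\beta^*\|_1+\frac{3\mu^2}n .$$
Using (6), $2\delta\le c\mu/2$, and $\|\beta^*\|_1-\|\hat\beta\|_1\le\|\Delta_S\|_1-\|\Delta_{S^c}\|_1$, we obtain
$$L(\hat\beta)\le\frac{c\mu}2\big(3\|\Delta_S\|_1-\|\Delta_{S^c}\|_1\big)+\frac{3\mu^2}n .$$
Either the bracket is negative or (4) applies to $\Delta$. In both cases, since $c<2$, the first term on the right is at most
$$\frac{3\mu}\nu\sqrt{\frac{sL(\hat\beta)}n}\le\frac{L(\hat\beta)}2+\frac{9s\mu^2}{2\nu^2n}.$$
Hence $L(\hat\beta)\le(9s/\nu^2+6)\mu^2/n$. Finally, (4) with $\eta=e_j$ for some $j\in S$ shows that $\nu^2\le s$. Therefore $L(\hat\beta)\le15s\mu^2/(\nu^2n)$, which is the claim. ∎
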